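\documentclass[conference]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{array}
\usepackage{enumitem}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\textit{Step #1}}:}

\begin{document}

\title{Eight Users Suffice for Nonlinear Coding to Lower the Broadcast Rate of Unicast Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear codes achieve the broadcast rate of every unicast index coding (UIC) instance with at most five users (Ong, 2017). Sharififar \textit{et al.} (2021) showed that they can fail with 36 users, by joining two subinstances that place conflicting demands on the characteristic of the field. In this paper, we give a counterexample with eight users, each requesting one message of a common length. Its optimal vector linear rate is exactly $13/4$ over every finite field. No encoder that is a homomorphism of finite abelian groups does better, so rings, modules and time sharing between different fields do not help. In contrast, zero-error binary nonlinear codes approach the rate $\frac{13}{4}-\frac{1}{24}\log_2\frac{32}{27}<3.24$. The separation comes from the Ingleton inequality and does not involve the characteristic. Consequently, the least number of users for which the broadcast rate requires nonlinear coding is six, seven or eight.
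\end{abstract}

\section{Introduction}
In the index coding problem of Birk and Kol \cite{Birk1998}, a server broadcasts to users who each want one message and already hold some of the others. The broadcast rate is the least number of transmitted symbols per message symbol that lets every user decode. An instance is called unicast (UIC) if different users want different messages, and groupcast if requests may be shared. Index coding is general enough to express every network coding problem \cite{Rouayheb2010,Effros2015}.

A basic question is whether linear encoders are enough. Lubetzky and Stav \cite{Lubetzky2009} showed that scalar linear codes can be far from optimal. For vector linear codes, the first counterexample was the network of Dougherty \textit{et al.} \cite{Dougherty2005}. It was carried over to groupcast index coding in \cite{Rouayheb2010}, and Blasiak \textit{et al.} \cite{Blasiak2011} obtained a polynomial gap in that setting. Maleki \textit{et al.} \cite{Maleki2014} obtained a UIC counterexample in which the messages have unequal rates.

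For equal rates, Sharififar \textit{et al.} \cite{Sharififar2021} constructed a UIC counterexample with 36 users. To our knowledge, it is the smallest in the literature. Counterexamples with 87 and 91 users appear in \cite{Sharififar2022}, and much larger ones can be assembled from the graphs of Bukh and Cox \cite{Bukh2019}. These constructions combine parts that require different field characteristics, and each part contributes its own users. In the other direction, the capacity region is known for all UIC instances with at most five users \cite{Arbabjolfaei2013}, and Ong \cite{Ong2017} proved that linear codes achieve the broadcast rate of all of them.

\textbf{Problem}: What is the least number $m^{\ast}$ of users in a UIC instance whose broadcast rate is strictly smaller than its vector linear rate over all finite fields?

The results above give $6\leq m^{\ast}\leq 36$. In this paper, we prove that $m^{\ast}\leq 8$.

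We use a different obstruction to linearity, the Ingleton inequality \cite{Ingleton1971}, which holds for dimensions of subspaces but can fail for entropies. The idea of turning such a failure into a coding advantage is due to Chan and Grant \cite{Chan2008}, who applied it to network coding. In index coding, the Ingleton inequality was used to find the optimal linear rate of an eleven-user instance by Sun and Jafar \cite{Sun2015}, and of a ten-user instance, in the language of guessing games, by Baber \textit{et al.} \cite{Baber2017}. Those two papers do not give a nonlinear code that beats the linear optimum. The new ingredient here is an instance in which eight users both enforce the inequality on linear codes and profit from its violation, at equal message rates.

\subsection{Summary of Contributions}
\begin{enumerate}[leftmargin=*]
\item We give an eight-user UIC instance whose broadcast rate is not achieved, even in the limit of long messages, by linear coding over any finite field. Such instances then exist for every $m\geq 8$ (Section~\ref{sec:main}).
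\item We prove that the linear broadcast rate of this instance is exactly $13/4$ over every finite field. The lower bound holds for all codes over finite abelian groups. In particular, it covers rings and modules, whose treatment was deferred in \cite{Sharififar2021} (Section~\ref{sec:linear}).
\item We construct zero-error binary nonlinear codes of rate below $3.24$ for the same instance (Section~\ref{sec:nonlinear}).
\end{enumerate}

\section{System Model and Background}\label{sec:model}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. The field with $q$ elements is $\mathbb{F}_q$, logarithms are to base two, and $\oplus$ is bitwise addition of binary strings. Throughout the paper,
\begin{equation}\label{eq:Delta}
\Delta=\log\frac{32}{27}=0.2451\ldots
\end{equation}

\subsection{System Model}
A UIC instance has messages $x_1,\dots,x_m$ and users $u_1,\dots,u_m$. User $u_i$ requests $x_i$ and knows $x_j$ for all $j$ in its side information set $A_i\subseteq[m]\setminus\{i\}$. Its interfering set is $B_i=[m]\setminus(A_i\cup\{i\})$. As in \cite{Sharififar2021}, we specify an instance by listing these sets, $\I=\{B_i,\ i\in[m]\}$.

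\subsection{General Index Code}
The broadcast rate concerns messages of equal length. Codes with unequal lengths will serve as building blocks.

\begin{defn}[Index Code]
A $(t_1,\dots,t_m;r)$ index code for $\I$ over a finite alphabet $\mathcal{X}$ is an encoder $\phi:\prod_{i}\mathcal{X}^{t_i}\to\mathcal{X}^r$ such that, for every $i$, the message $x_i$ is determined by $\phi(x_1,\dots,x_m)$ and $(x_j)_{j\in A_i}$. We allow $t_i=0$. If all $t_i$ equal $t\geq1$, we call it a $(t,r)$ code and say that its rate is $r/t$.
\end{defn}

\begin{defn}[$\beta_{\I}$: Broadcast Rate]
The broadcast rate $\beta_{\I}$ is the infimum of the rates of all $(t,r)$ codes for $\I$.
\end{defn}

\begin{defn}[Achievable Vector]
A real vector $(w_1,\dots,w_m;\rho)$ is achievable for $\I$ if, for all large $k$, there is a binary $(t_1,\dots,t_m;r)$ code with $t_i=w_ik+o(k)$ and $r=\rho k+o(k)$.
\end{defn}

\subsection{Linear and Additive Index Codes}
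\begin{defn}[$\lambda_{\I,q}$: Linear Broadcast Rate over $\mathbb{F}_q$]
A code over $\mathbb{F}_q$ is linear if $\phi(x)=\sum_i\boldsymbol{H}_ix_i$ for some matrices $\boldsymbol{H}_i\in\mathbb{F}_q^{r\times t_i}$. We denote by $\lambda_{\I,q}$ the infimum of the rates of all linear $(t,r)$ codes for $\I$ over $\mathbb{F}_q$.
\end{defn}

\begin{defn}[$\lambda_{\I}^{\mathrm{add}}$: Additive Broadcast Rate]
In an additive code, $x_i$ ranges over a finite abelian group $M_i$, the encoder is a homomorphism $\phi:M_1\times\dots\times M_m\to N$ into a finite abelian group, and every user can decode. We denote by $\lambda_{\I}^{\mathrm{add}}$ the infimum of $\log|N|/\log|M_1|$ over all additive codes with $|M_1|=\dots=|M_m|>1$.
\end{defn}

Additive codes include linear codes over finite fields, rings and modules. They also include concatenations of linear codes over different fields. In particular, $\lambda_{\I}^{\mathrm{add}}\leq\lambda_{\I,q}$ for all $q$.

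For a homomorphism $\phi$ as above, let $V_i$ be the image of the factor $M_i$, and let $V_L=\sum_{i\in L}V_i$ for $L\subseteq[m]$. In the linear case, $V_i$ is the column space of $\boldsymbol{H}_i$. The usual decoding condition then takes the following form.

\begin{prop}\label{prop:dec}
User $u_i$ can decode if and only if
\begin{equation}\label{eq:dec}
|V_i|=|M_i|\quad\text{and}\quad V_i\cap V_{B_i}=\{0\}.
\end{equation}
\end{prop}

\begin{proof}
Two message tuples give $u_i$ the same codeword and side information exactly when their difference lies in $\ker\phi$ and is supported on $\{i\}\cup B_i$. So $u_i$ can decode exactly when every such difference has zero $i$-th coordinate. This says that no nonzero element of $M_i$ is mapped into $V_{B_i}$, which is \eqref{eq:dec}.
\end{proof}

\section{Insufficiency of Linear Coding with Eight Users}\label{sec:main}
This section defines the instance, states the main theorem, and collects the tools for its proof.

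\begin{defn}[The Instances $\I_m$]
The instance $\I_8$ is given by
\begin{equation}\label{eq:instance}
\left\{
\begin{array}{ll}
B_1=\emptyset, & A_1=\{2,3,4,5,6,7,8\},\\
B_2=\{4,6,8\}, & A_2=\{1,3,5,7\},\\
B_3=\{1,7,8\}, & A_3=\{2,4,5,6\},\\
B_4=\{5,7\}, & A_4=\{1,2,3,6,8\},\\
B_5=\{1,2\}, & A_5=\{3,4,6,7,8\},\\
B_6=\{2,3,7,8\}, & A_6=\{1,4,5\},\\
B_7=\{1,5,6\}, & A_7=\{2,3,4,8\},\\
B_8=\{2,5,6\}, & A_8=\{1,3,4,7\}.
\end{array}
\right.
\end{equation}
For $m>8$, the instance $\I_m$ has the same interfering sets $B_1,\dots,B_8$, and $B_i=\emptyset$ for $8<i\leq m$.
\end{defn}

\begin{thm}\label{thm:main}
For every $m\geq8$ and every prime power $q$,
\begin{equation}\nonumber
\beta_{\I_m}\leq\frac{13}{4}-\frac{\Delta}{24}<3.24<\frac{13}{4}=\lambda_{\I_m}^{\mathrm{add}}=\lambda_{\I_m,q}.
\end{equation}
In particular, $m^{\ast}\leq8$.
\end{thm}

\begin{proof}
The case $m=8$ consists of the two results proved in the next two sections.
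\begin{itemize}[leftmargin=*]
\item Theorem~\ref{thm:linear} shows that $\lambda_{\I_8}^{\mathrm{add}}=\lambda_{\I_8,q}=13/4$.
\item Theorem~\ref{thm:nonlinear} shows that $\beta_{\I_8}\leq13/4-\Delta/24$.
\end{itemize}
Now let $m>8$. Setting $x_9=\dots=x_m=0$ turns an additive code for $\I_m$ into an additive code for $\I_8$ of the same rate. Hence $\lambda_{\I_m}^{\mathrm{add}}\geq13/4$.

Conversely, take a $(t,r)$ code for $\I_8$ over $\mathbb{F}_q$, linear or not, and note that $r\geq t$. Add $x_9+\dots+x_m$ to the first $t$ symbols of the codeword. The first eight users know this sum and subtract it. Each later user knows all messages except its own, so it can subtract the old codeword and solve for its message. This gives a $(t,r)$ code for $\I_m$, which is linear if the original code was. Both upper bounds therefore carry over to $\I_m$.
\end{proof}

\subsection{Prerequisite Material for Theorems \ref{thm:linear} and \ref{thm:nonlinear}}
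For a subgroup $P$ of a finite abelian group, write $f(P)=\log|P|$. Since $(P+Q)/Q\cong P/(P\cap Q)$, we have
\begin{equation}\label{eq:modular}
f(P)+f(Q)=f(P+Q)+f(P\cap Q).
\end{equation}

\begin{lem}\label{lem:chain}
Consider an additive code, and put $w_i=\log|M_i|$ and $\rho=\log|N|$. Let $Z$ be a subgroup of $V_{B_i}$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We have $f(Z+V_i)=f(Z)+w_i$, and so $f(Z)\leq\rho-w_i$.
\item If also $Z+V_i\subseteq V_{B_j}$, then $f(Z)\leq\rho-w_i-w_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:dec} and \eqref{eq:modular}. For (b), apply (a) to $Z$ and $u_i$, and then to $Z+V_i$ and $u_j$.
\end{proof}

\begin{lem}\label{lem:share}
The parameter vector $(t_1,\dots,t_m;r)$ of a binary code is achievable, and nonnegative linear combinations of achievable vectors are achievable. If $(w,\dots,w;\rho)$ is achievable for $\I$ and $w>0$, then $\beta_{\I}\leq\rho/w$.
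\end{lem}

\begin{proof}
Running codes side by side on disjoint parts of the messages adds their parameter vectors. Thus $k$ copies of a code prove the first claim, and sums of achievable vectors are achievable. To multiply an achievable vector by $\mu>0$, use the code with index $\lceil\mu k\rceil$ in place of the code with index $k$. For the last claim, shorten all messages to the length $\min_it_i=wk+o(k)$ by fixing the surplus bits to zero.
\end{proof}

\begin{defn}[Recoverable Set]
A nonempty set $S\subseteq\prod_i\{0,1\}^{t_i}$ is recoverable for $\I$ if, for every $i$, any two elements of $S$ that agree in all blocks $j\in A_i$ also agree in block $i$.
\end{defn}

The next lemma is the known passage from storage codes to index codes \cite{Alon2008,Mazumdar2014}. We include its short proof.

\begin{lem}\label{lem:cover}
Let $S$ be recoverable for $\I$, and let $T=\sum_it_i\geq1$. Then $\I$ has a binary $(t_1,\dots,t_m;r)$ code with
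\begin{equation}\nonumber
r=\lceil T-\log|S|+\log T\rceil .
\end{equation}
\end{lem}

\begin{proof}
Choose $2^r$ strings $y^{(j)}\in\{0,1\}^T$ independently and uniformly. The expected number of strings $x$ with $x\oplus y^{(j)}\notin S$ for all $j$ is
\begin{equation}\nonumber
2^T\bigl(1-|S|2^{-T}\bigr)^{2^r}\leq2^Te^{-T}<1.
\end{equation}
Fix a choice for which there is no such $x$. Given the message tuple $x$, the server sends the least $j$ with $x\oplus y^{(j)}\in S$. User $u_i$ then knows the blocks of $x\oplus y^{(j)}$ indexed by $A_i$. They determine the $i$-th block of $x\oplus y^{(j)}$, and hence $x_i$.
\end{proof}

\section{Linear Coding for the Instance $\I_8$}\label{sec:linear}
In this section, we determine the linear and additive broadcast rates of $\I_8$.

\begin{thm}\label{thm:linear}
For every prime power $q$, we have $\lambda_{\I_8}^{\mathrm{add}}=\lambda_{\I_8,q}=13/4$.
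\end{thm}

The upper bound is Proposition~\ref{prop:ach}, and the lower bound is Proposition~\ref{prop:converse}.

\begin{table*}[t]
\centering
\caption{The codes $\mathcal{L}_5,\dots,\mathcal{L}_8$. For each user, the table lists the columns of $\boldsymbol{H}_i$ and a basis of $V_{B_i}$. A dash means $t_i=0$.}
\label{tab:codes}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|cc|cc|cc|cc}
\hline
& \multicolumn{2}{c|}{$\mathcal{L}_5$} & \multicolumn{2}{c|}{$\mathcal{L}_6$} & \multicolumn{2}{c|}{$\mathcal{L}_7$} & \multicolumn{2}{c}{$\mathcal{L}_8$}\\
$i$ & $\boldsymbol{H}_i$ & $V_{B_i}$ & $\boldsymbol{H}_i$ & $V_{B_i}$ & $\boldsymbol{H}_i$ & $V_{B_i}$ & $\boldsymbol{H}_i$ & $V_{B_i}$\\
\hline
1 & -- & & $\bv_1$ & $\emptyset$ & $\bv_1$ & $\emptyset$ & $\bv_1$ & $\emptyset$\\
2 & $\bv_1$ & $\bv_1+\bv_2$ & $\bv_2$ & $\bv_3,\bv_4$ & $\bv_2$ & $\bv_2+\bz,\bv_3,\bv_4$ & $\bv_2,\bz$ & $\bv_3+\bz,\bv_4$\\
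3 & $\bv_1$ & $\emptyset$ & $\bv_2$ & $\bv_1,\bv_4$ & $\bv_2,\bz$ & $\bv_1,\bv_4$ & $\bv_2,\bz$ & $\bv_1,\bv_4$\\
4 & $\bv_1+\bv_2$ & $\bv_2$ & -- & & $\bv_2+\bz$ & $\bv_3,\bv_4,\bz$ & $\bv_3+\bz$ & $\bv_3,\bv_4$\\
5 & $\bv_2$ & $\bv_1$ & $\bv_3$ & $\bv_1,\bv_2$ & $\bv_3,\bz$ & $\bv_1,\bv_2$ & $\bv_3$ & $\bv_1,\bv_2,\bz$\\
6 & $\bv_1+\bv_2$ & $\bv_1$ & $\bv_3$ & $\bv_2,\bv_4$ & $\bv_3$ & $\bv_2,\bv_4,\bz$ & $\bv_3+\bz$ & $\bv_2,\bv_4,\bz$\\
7 & -- & & $\bv_4$ & $\bv_1,\bv_3$ & $\bv_4$ & $\bv_1,\bv_3,\bz$ & $\bv_4$ & $\bv_1,\bv_3,\bz$\\
8 & -- & & $\bv_4$ & $\bv_2,\bv_3$ & $\bv_4$ & $\bv_2,\bv_3,\bz$ & $\bv_4$ & $\bv_2,\bv_3,\bz$\\
\hline
\end{tabular}
\end{table*}

\begin{table}[t]
\centering
\caption{Parameters of the eight linear codes. The last column is used in the proof of Theorem~\ref{thm:nonlinear}.}
\label{tab:param}
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|cccccccc|c|c}
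\hline
& $t_1$ & $t_2$ & $t_3$ & $t_4$ & $t_5$ & $t_6$ & $t_7$ & $t_8$ & $r$ & $\mu_j$\\
\hline
$\mathcal{L}_1$ & 1&0&0&1&0&1&0&0& 1 & $4+\Delta$\\
$\mathcal{L}_2$ & 1&0&0&1&0&0&0&1& 1 & $\Delta$\\
$\mathcal{L}_3$ & 0&1&0&0&0&0&1&0& 1 & $\Delta$\\
$\mathcal{L}_4$ & 0&0&0&0&0&0&1&1& 1 & $8+\Delta$\\
$\mathcal{L}_5$ & 0&1&1&1&1&1&0&0& 2 & $2+3\Delta$\\
$\mathcal{L}_6$ & 1&1&1&0&1&1&1&1& 3 & $4+\Delta$\\
$\mathcal{L}_7$ & 1&1&2&1&2&1&1&1& 4 & $6-\Delta$\\
$\mathcal{L}_8$ & 1&2&2&1&1&1&1&1& 4 & $2-2\Delta$\\
\hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:ach}
Over every finite field, $\I_8$ has linear codes $\mathcal{L}_1,\dots,\mathcal{L}_8$ with the parameters in Table~\ref{tab:param}. Consequently, $\lambda_{\I_8,q}\leq13/4$ for all $q$.
\end{prop}

\begin{proof}
The codes $\mathcal{L}_1,\dots,\mathcal{L}_4$ send, respectively, the single symbols
\begin{equation}\nonumber
x_1+x_4+x_6,\quad x_1+x_4+x_8,\quad x_2+x_7,\quad x_7+x_8.
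\end{equation}
By \eqref{eq:instance}, each user whose message occurs in one of these sums knows its other terms.

For the remaining codes, let $\bv_1,\bv_2,\bv_3,\bz$ be the standard basis of $\mathbb{F}_q^4$, and let $\bv_4=\bv_1+\bv_2+\bv_3$. Over any field, $\bz$ and any three of $\bv_1,\dots,\bv_4$ form a basis. Table~\ref{tab:codes} defines the encoder matrices. The code $\mathcal{L}_5$ uses only the first two coordinates, and $\mathcal{L}_6$ uses only the first three. For each code and each user with $t_i>0$, the columns of $\boldsymbol{H}_i$ and the listed basis of $V_{B_i}$ are together linearly independent. So \eqref{eq:dec} holds.

The first seven rows of Table~\ref{tab:param} add up to $(4,\dots,4;13)$. Running $\mathcal{L}_1,\dots,\mathcal{L}_7$ side by side therefore gives a linear $(4,13)$ code.
\end{proof}

\begin{prop}\label{prop:converse}
Every additive code for $\I_8$, with $w_i=\log|M_i|$ and $\rho=\log|N|$, satisfies
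\begin{equation}\label{eq:facet}
w_1+2w_2+w_3+w_4+2(w_5+w_6+w_7+w_8)\leq4\rho.
\end{equation}
Consequently, $\lambda_{\I_8}^{\mathrm{add}}\geq13/4$.
\end{prop}

\begin{proof}
Define
\begin{equation}\nonumber
W=V_1\cap V_2,\quad P=V_5+V_6,\quad Q=V_7+V_8,
\end{equation}
and put $\sigma=w_5+w_6+w_7+w_8$. Steps 1 to 3 bound $f(P+Q)$ from above, following the common information proof of the Ingleton inequality \cite{Hammer2000}. Step 4 bounds it from below.

\step{1} We bound $f(W+P)$. Since $B_7=\{1,5,6\}$ and $B_8=\{2,5,6\}$, we have $W+P\subseteq V_{B_7}\cap V_{B_8}$. Also, $V_{B_7}+V_{B_8}$ contains $V_1+V_2+V_5$. As $B_5=\{1,2\}$, Lemma~\ref{lem:chain}(a) gives
\begin{equation}\nonumber
f(V_{B_7}+V_{B_8})\geq f(V_1+V_2)+w_5.
\end{equation}
The same lemma gives $f(V_{B_7})\leq\rho-w_7$ and $f(V_{B_8})\leq\rho-w_8$. Applying \eqref{eq:modular} to $V_{B_7}$ and $V_{B_8}$, we obtain
\begin{equation}\label{eq:WP}
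f(W+P)\leq2\rho-w_5-w_7-w_8-f(V_1+V_2).
\end{equation}

\step{2} We bound $f(W+Q)$. Since $W\subseteq V_1$ and $B_3=\{1,7,8\}$, we have $W+Q\subseteq V_{B_3}$. Since $W\subseteq V_2$ and $B_6=\{2,3,7,8\}$, we have $W+Q+V_3\subseteq V_{B_6}$. By Lemma~\ref{lem:chain}(b),
\begin{equation}\label{eq:WQ}
f(W+Q)\leq\rho-w_3-w_6.
\end{equation}

\step{3} The intersection of $W+P$ and $W+Q$ contains $W$, and their sum contains $P+Q$. So \eqref{eq:modular} gives
\begin{equation}\nonumber
f(W)+f(P+Q)\leq f(W+P)+f(W+Q).
\end{equation}
Substitute \eqref{eq:WP}, \eqref{eq:WQ} and $f(W)=w_1+w_2-f(V_1+V_2)$. The term $f(V_1+V_2)$ cancels, leaving
\begin{equation}\label{eq:upper}
f(P+Q)\leq3\rho-w_1-w_2-w_3-\sigma.
\end{equation}

\step{4} We regroup the four summands of $P+Q$. Let
\begin{equation}\nonumber
X=V_6+V_8,\quad Y=V_5+V_7,
\end{equation}
so that $X+Y=P+Q$. Since $6\in B_8$ and $5\in B_7$, Lemma~\ref{lem:chain}(a) gives $f(X)+f(Y)=\sigma$. Now $B_4=\{5,7\}$ and $B_2=\{4,6,8\}$, so
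\begin{equation}\nonumber
X\cap Y\subseteq V_{B_4},\qquad (X\cap Y)+V_4\subseteq V_{B_2}.
\end{equation}
By Lemma~\ref{lem:chain}(b), $f(X\cap Y)\leq\rho-w_2-w_4$. Hence \eqref{eq:modular} gives
\begin{equation}\label{eq:lower}
f(P+Q)\geq\sigma+w_2+w_4-\rho.
\end{equation}

Comparing \eqref{eq:upper} and \eqref{eq:lower} proves \eqref{eq:facet}. When all $w_i$ equal $w$, it reads $13w\leq4\rho$. This holds for every code, and so it also bounds the infimum.
\end{proof}

\section{Nonlinear Coding for the Instance $\I_8$}\label{sec:nonlinear}
In this section, we first construct nonlinear codes with unequal message lengths that violate \eqref{eq:facet}. We then equalize the lengths with the linear codes of Table~\ref{tab:param}. Each of those meets \eqref{eq:facet} with equality, so the violation is preserved.

\begin{thm}\label{thm:nonlinear}
The broadcast rate of $\I_8$ satisfies $\beta_{\I_8}\leq13/4-\Delta/24$.
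\end{thm}

The nonlinear ingredient is the AND and the OR of two independent bits, a classical violation of the Ingleton inequality \cite{Matus1995}. We apply it to long blocks and combine it with random binning \cite{Slepian1973}.

\begin{prop}\label{prop:nu}
The following vector is achievable for $\I_8$:
\begin{equation}\nonumber
\boldsymbol{\nu}=(4,\ 4,\ 1+\Delta,\ 5-\Delta,\ 2,\ 3-\Delta,\ 2,\ 2;\ 9-\Delta).
\end{equation}
\end{prop}

\begin{proof}
Let $k\geq5$, and put $\ell=\lceil(3-\Delta)k\rceil$. Then $2k\leq\ell\leq4k-4$. We construct a large recoverable set and apply Lemma~\ref{lem:cover}.

\step{1} We set up the nonlinear structure. Identify subsets of $[4k]$ with strings in $\{0,1\}^{4k}$. Let $\Omega$ be the set of pairs $(a,b)$ of subsets of $[4k]$ with
\begin{equation}\nonumber
|a\cap b|=|a\setminus b|=|b\setminus a|=k.
\end{equation}
For such a pair, put $c=a\cap b$ and $d=a\cup b$. Then $|a|=|b|=2k$, $|c|=k$, $|d|=3k$, and
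\begin{equation}\label{eq:ab}
a=c\cup(d\setminus b),\qquad b=c\cup(d\setminus a).
\end{equation}
The number $|\Omega|=(4k)!/(k!)^4$ is the largest of at most $(4k+1)^3$ multinomial coefficients whose sum is $4^{4k}$. Thus
\begin{equation}\label{eq:Omega}
8k-3\log(4k+1)\leq\log|\Omega|\leq8k.
\end{equation}
We will also use the bounds
\begin{equation}\label{eq:binom}
\binom{2k}{k}\leq2^{2k},\qquad\binom{3k}{k}\leq\Bigl(\frac{27}{4}\Bigr)^k\leq2^{\ell}.
\end{equation}
The second follows from $\binom{3k}{k}(1/3)^k(2/3)^{2k}\leq1$ and $\log(27/4)=3-\Delta$.

\step{2} We choose hash functions on $\{0,1\}^{4k}$. Let $h_5,h_7,h_8$ be uniformly random maps to $\{0,1\}^{2k+4}$, and let $h_6$ be a uniformly random map to $\{0,1\}^{\ell+4}$. Let
\begin{equation}\nonumber
(g,g'):\{0,1\}^{4k}\to\{0,1\}^{\ell+4}\times\{0,1\}^{4k-\ell-4}
\end{equation}
be a uniformly random bijection. All five choices are independent.

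Call $(a,b)\in\Omega$ \emph{good} if, in each line below, the target is the only member of the stated list of subsets of $[4k]$ that has its hash value.
\begin{center}
\small
\begin{tabular}{ccll}
\hline
 & Target & List & Hash\\
\hline
(R1) & $c$ & $k$-subsets of $a$ & $h_5$\\
(R2) & $c$ & $k$-subsets of $d$ & $h_6$\\
(R3) & $c$ & all $k$-sets & $(h_5,h_6)$\\
(R4) & $d$ & $3k$-sets containing $a$ & $h_7$\\
(R5) & $d$ & $3k$-sets containing $b$ & $h_8$\\
(R6) & $d$ & all $3k$-sets & $(h_7,h_8)$\\
(R7) & $b$ & $2k$-sets containing $c$ & $g$\\
\hline
\end{tabular}
\end{center}
The lists in (R1), (R4) and (R5) have size $\binom{2k}{k}$. Those in (R2) and (R7) have size $\binom{3k}{k}$, and those in (R3) and (R6) have size at most $2^{4k}$. By \eqref{eq:binom} and $\ell\geq2k$, a line whose hash has $n$ bits has a list of size at most $2^{n-4}$.

Two distinct sets have the same $n$-bit hash with probability at most $2^{-n}$. For $g$, this probability is $(2^{4k-n}-1)/(2^{4k}-1)\leq2^{-n}$, where $n=\ell+4$. So, for a fixed pair $(a,b)$, each line fails with probability at most $1/16$, and the pair is good with probability at least $9/16$. We may therefore fix the hash functions so that the set $\Omega_0$ of good pairs satisfies
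\begin{equation}\label{eq:good}
|\Omega_0|\geq|\Omega|/2.
\end{equation}

\step{3} We define the set $S$. Take any $(a,b)\in\Omega_0$ and any binary strings $p_2,p_6,p_8$ of lengths $4k-\ell-4$, $\ell+4$ and $2k+4$, respectively. Form the tuple $(s_1,\dots,s_8)$ given by
\begin{equation}\label{eq:S}
\left\{
\begin{array}{ll}
s_1=a, & s_5=h_5(c),\\
s_2=(g(b),\,g'(b)\oplus p_2), & s_6=h_6(c)\oplus p_6,\\
s_3=p_2, & s_7=h_7(d),\\
s_4=(p_6,p_8), & s_8=h_8(d)\oplus p_8.
\end{array}
\right.
\end{equation}
Let $S$ be the set of all such tuples. The block lengths are
\begin{equation}\label{eq:lengths}
\begin{array}{ll}
t_1=t_2=4k, & t_3=4k-\ell-4,\\
t_4=2k+\ell+8, & t_6=\ell+4,\\
t_5=t_7=t_8=2k+4. &
\end{array}
\end{equation}
The blocks $s_1,\dots,s_4$ determine $a,b,p_2,p_6,p_8$, so
\begin{equation}\label{eq:sizeS}
|S|=|\Omega_0|\,2^{t_3+t_4}.
\end{equation}

\step{4} We check that $S$ is recoverable, by computing each $s_i$ from blocks indexed by $A_i$. Note that $s_2$ and $s_3$ together reveal $b$, and that $s_4$ removes the pads from $s_6$ and $s_8$.
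\begin{itemize}[leftmargin=*]
\item User $u_1$ has all other blocks. It obtains $b$ from $s_2,s_3$, then $c$ by (R3) and $d$ by (R6). It computes $s_1=a$ by \eqref{eq:ab}.
\item User $u_2$ has $s_1,s_3,s_5,s_7$. Knowing $a$, it obtains $c$ by (R1) and $d$ by (R4), and then $b$ by \eqref{eq:ab}. With $p_2=s_3$, it computes $s_2$.
\item User $u_3$ has $s_2,s_4,s_5,s_6$. It obtains $c$ by (R3). It reads $g(b)$ from $s_2$ and obtains $b$ by (R7). Adding $g'(b)$ to the second part of $s_2$ gives $s_3$.
\item User $u_4$ has $s_1,s_2,s_3,s_6,s_8$. It knows $a$ and $b$, and hence $c$ and $d$. It computes $p_6=s_6\oplus h_6(c)$ and $p_8=s_8\oplus h_8(d)$, which form $s_4$.
\item User $u_5$ has $s_4,s_6,s_7,s_8$. It obtains $d$ by (R6), and then $c$ by (R2). This gives $s_5$.
\item User $u_6$ has $s_1,s_4,s_5$. It obtains $c$ by (R1) and reads $p_6$ from $s_4$. This gives $s_6$.
\item User $u_7$ has $s_2,s_3,s_4,s_8$. It knows $b$ and $h_8(d)$, and obtains $d$ by (R5). This gives $s_7$.
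\item User $u_8$ has $s_1,s_4,s_7$. It obtains $d$ by (R4) and reads $p_8$ from $s_4$. This gives $s_8$.
\end{itemize}

\step{5} We compute the code length. Let $T=\sum_it_i$. By \eqref{eq:Omega}, \eqref{eq:good}, \eqref{eq:lengths} and \eqref{eq:sizeS},
\begin{align*}
T-\log|S|&=(14k+\ell+16)-\log|\Omega_0|\\
&=6k+\ell+O(\log k).
\end{align*}
Lemma~\ref{lem:cover} now gives a zero-error binary index code with the message lengths \eqref{eq:lengths} and $r=6k+\ell+O(\log k)$. Since $\ell/k\to3-\Delta$, these parameters, divided by $k$, converge to $\boldsymbol{\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Take the codes of Proposition~\ref{prop:ach} over $\mathbb{F}_2$. Since $0<\Delta<1$, the coefficients $\mu_j$ in Table~\ref{tab:param} are positive. The sum of the parameter vectors of $\mathcal{L}_1,\dots,\mathcal{L}_8$, weighted by $\mu_1,\dots,\mu_8$, is
\begin{multline}\nonumber
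(16,\ 16,\ 22-2\Delta,\ 14+2\Delta,\\ 20,\ 18+2\Delta,\ 20,\ 20;\ 60+\Delta).
\end{multline}
Adding $2\boldsymbol{\nu}$ gives $(24,\dots,24;\ 78-\Delta)$. By Proposition~\ref{prop:nu} and Lemma~\ref{lem:share}, this vector is achievable, and
\begin{equation}\nonumber
\beta_{\I_8}\leq\frac{78-\Delta}{24}=\frac{13}{4}-\frac{\Delta}{24}. \qedhere
\end{equation}
\end{proof}

\begin{rem}\label{rem:ingleton}
The size of the instance has a simple explanation. For four random variables $a,b,c,d$, the Ingleton inequality can be rearranged as
\begin{align*}
&H(a|b,c,d)+H(b|a,c,d)+H(b|c)+H(c,d|a,b)\\
&\quad+H(c|d)+H(c|a)+H(d|b)+H(d|a)\\
&\qquad\geq3H(a,b,c,d)-2H(a)-H(b).
\end{align*}
The eight terms on the left correspond, in order, to recovery steps of $u_1,\dots,u_8$ in Step 4 above. If $a,b$ are independent uniform bits and $c,d$ are their AND and OR, then the left side is $3-\Delta/2$ and the right side is $3$. The pads in \eqref{eq:S} give $u_3$ and $u_4$ blocks of their own, which they can recover only by solving these tasks. This lets each task be assigned to one user with one message.
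\end{rem}

\section{Concluding Remarks}
We gave a unicast index coding instance with eight users and equal message rates for which nonlinear codes strictly outperform all vector linear codes. This reduces the size of the counterexample in \cite{Sharififar2021} from 36 to 8, and the separation holds against all codes over finite abelian groups. Together with the five-user theorem of \cite{Ong2017}, it shows that $m^{\ast}\in\{6,7,8\}$.

We have not determined $m^{\ast}$, and the cases of six and seven users remain open. Our construction spends one user on each of the eight terms in Remark~\ref{rem:ingleton}. This suggests that a smaller counterexample would need a different mechanism, but it is not a proof of minimality. The exact value of $\beta_{\I_8}$ also remains open. The gap proved here is about $0.3\%$ of the linear rate, and we have not optimized it.

\end{document}
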